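\documentclass[11pt]{article}
\usepackage[top=1in, right=1.4in, left=1.4in, bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tr}{(\triangle)}
\newcommand{\tf}{(\therefore)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bi}{Bi}

\title{MB-homogeneous graphs from families of finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is \emph{MB-homogeneous} if each monomorphism between two of its finite induced subgraphs is the restriction of a bijective endomorphism. Coleman, Evans and Gray proved that there are $2^{\aleph_0}$ countable MB-homogeneous graphs with distinct ages, all equivalent to the random graph up to bimorphisms, and that every finite group is the automorphism group of an MB-homogeneous graph.

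We give a short proof of both theorems from one construction, in which a clique of finite sets is attached to a union of cycles. The proof is self-contained and does not use Frucht's theorem. It also shows that the two conclusions hold simultaneously, and for every countable group.
\end{abstract}

A \emph{bimorphism} between graphs is a bijection that sends edges to edges. The bimorphisms from a graph $\G$ to itself form a monoid $\Bi(\G)$ of permutations, whose group of units is $\Aut(\G)$. Following the work of Cameron and Ne\v{s}et\v{r}il \cite{CN} on homomorphism-homogeneity, Lockett and Truss \cite{LT} introduced the form of homogeneity that belongs to this monoid: $\G$ is \emph{MB-homogeneous} if every injective homomorphism between finite induced subgraphs of $\G$ extends to an element of $\Bi(\G)$.

The two main theorems of Coleman, Evans and Gray \cite{CEG} on such graphs show how plentiful they are. The first \cite[Theorem 3.20]{CEG} gives $2^{\aleph_0}$ countably infinite MB-homogeneous graphs, no two of them isomorphic or even bi-equivalent, all equivalent to the random graph $R$ up to bimorphisms. The second \cite[Theorem 3.22]{CEG} realises each finite group as the automorphism group of an MB-homogeneous graph. Aranda and Hartman \cite{AH} later showed that only four countably infinite MB-homogeneous graphs fail to be equivalent to $R$ up to bimorphisms. In a related direction, Dolinka, Gray, McPhee, Mitchell and Quick \cite[Theorem 3.4]{DGMMQ} had realised the automorphism group of any countable graph by $2^{\aleph_0}$ algebraically closed graphs.

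Both proofs in \cite{CEG} begin with a sequence of vertices, each joined to all or none of its predecessors. For the first theorem, cycles are drawn on blocks of the sequence, and a case analysis rules out induced cycles of unwanted lengths. For the second, a cubic graph supplied by Frucht's theorem \cite{Frucht49} is drawn on the first block, and the automorphisms are found by comparing independent sets and non-edges in the neighbourhoods of vertices. We know of no other proofs.

The aim of this paper is to prove both theorems without those analyses. We start from a union of cycles and attach a clique whose vertices are finite sets, with adjacency given by membership. Two observations then do the work. First, a clique cannot meet two cycles that have no edges between them, so if we look for cycles \emph{in pairs} then no unwanted lengths appear. Second, MB-homogeneity needs only the large finite sets, so the small ones are free to record the multiplication table of a group.

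Several ingredients are borrowed. The back-and-forth lemma below comes from \cite[Proposition 2.1]{CN} and \cite[Propositions 3.6 and 3.9]{CEG}, and the idea of separating ages by cycle lengths is from \cite{CEG}. Adding a vertex for each finite set is one step of a standard construction of $R$ (see \cite[Section 3]{DGMMQ}), although there the new vertices are independent. Making one side of an incidence graph into a clique is a device of Lueker and Booth \cite{LB}, and Haslegrave \cite{Has} also attaches a clique to a graph while preserving its group. Our encoding of a group is a form of the Cayley colour graph used by Frucht \cite{Frucht39}, and rigid graphs built on a ray appear in \cite{DGMMQ}. No result of these papers is assumed.

Section \ref{s1} proves the back-and-forth lemma. Section \ref{s2} gives the construction and the first theorem (Theorem \ref{many}). Section \ref{s3} proves the second, in a form that includes the first (Theorem \ref{groups}), and deduces its consequence for permutation monoids.

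Graphs are undirected and have no loops, $\N=\{0,1,2,\ldots\}$, and countable sets may be finite. Maps are written on the right. A \emph{monomorphism} is an injective homomorphism. The \emph{age} of a graph is the class of finite graphs isomorphic to its induced subgraphs. Two graphs are \emph{equivalent up to bimorphisms} if there is a bimorphism from each to the other. They are \emph{bi-equivalent} if they have the same age and every embedding of a finite induced subgraph of either one into the other extends to a bimorphism between them. In particular, graphs with different ages are neither isomorphic nor bi-equivalent.

\section{Extending finite monomorphisms}\label{s1}

We use two properties from \cite{CEG}, and keep their names.

\begin{definition}
A graph has \emph{property $\tr$} if each finite set $U$ of vertices has a common neighbour. It has \emph{property $\tf$} if for each finite set $U$ of vertices there is a vertex outside $U$ with no neighbour in $U$.
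\end{definition}

The random graph $R$ is the countable graph in which, for all disjoint finite sets $U$ and $V$, some vertex outside $U\cup V$ is adjacent to all of $U$ and none of $V$. So $R$ has both properties.

\begin{lemma}\label{backforth}
Let $\G$ and $\Delta$ be countably infinite graphs, where $\G$ has $\tf$ and $\Delta$ has $\tr$. Then every monomorphism from a finite induced subgraph of $\G$ into $\Delta$ extends to a bimorphism $\G\to\Delta$.
\end{lemma}

\begin{proof}
Enumerate the vertices of both graphs. A monomorphism with finite domain $A$ and image $B$ can be enlarged by a pair $x\mapsto y$ in either of two ways.
\begin{itemize}
\item Let $x$ be the first vertex of $\G$ outside $A$, and let $y$ be a common neighbour of $B$. As there are no loops, $y\notin B$, and every edge from $x$ to $A$ is sent to an edge.
\item Let $y$ be the first vertex of $\Delta$ outside $B$, and let $x\notin A$ have no neighbour in $A$. There are then no new edges to preserve.
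\end{itemize}
Perform these steps alternately. The union of the resulting maps is a bimorphism $\G\to\Delta$.
\end{proof}

\begin{corollary}\label{both}
A countably infinite graph $\G$ with $\tr$ and $\tf$ is MB-homogeneous, and is equivalent to $R$ up to bimorphisms.
\end{corollary}

\begin{proof}
Apply Lemma \ref{backforth} to the pair $(\G,\G)$. Then apply it to $(\G,R)$ and to $(R,\G)$, starting from the empty map.
\end{proof}

\section{Constructing graphs with distinct ages}\label{s2}

Let $X$ be a countable set containing $\N$. Let $\F$ be a family of finite subsets of $X$ that includes every finite subset with at least four elements. The choices of $X$ and of the smaller members of $\F$ will not matter until Section \ref{s3}.

\begin{definition}\label{construction}
Let $S$ be an infinite subset of $\{4,5,6,\ldots\}$. Let $G_S$ be a graph on $X$ in which $\N$ is partitioned into cycles, \emph{two} of length $n$ for each $n\in S$, and which has no other edges. The graph $\G(S,\F)$ has as its vertex set the disjoint union of $X$ and $\F$, and its edges are as follows:
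\begin{itemize}
\item $X$ induces $G_S$;
\item $\F$ is a clique;
\item $x\in X$ is adjacent to $F\in\F$ if and only if $x\in F$.
\end{itemize}
\end{definition}

This graph is countably infinite. Write $2C_n$ for the graph consisting of two disjoint $n$-cycles with no edges between them.

\begin{proposition}\label{basic}
Let $\G=\G(S,\F)$.
\begin{enumerate}[(1)]
\item $\G$ has $\tr$ and $\tf$.
\item For $n\geq4$, the graph $2C_n$ lies in the age of $\G$ if and only if $n\in S$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $U$ be a finite set of vertices. Infinitely many members of $\F$ contain $U\cap X$, and any of these outside $U$ is a common neighbour of $U$. Each vertex of $\G$ has finitely many neighbours in $X$, so all but finitely many $x\in X$ lie outside $U$ and have no neighbour in $U$.

(2) If $n\in S$, then $G_S$ contains an induced $2C_n$. Conversely, given an induced $2C_n$ in $\G$, the clique $\F$ meets at most one of its two cycles. The other is a cycle of $G_S$, and so $n\in S$.
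\end{proof}

The first theorem of \cite{CEG} follows.

\begin{theorem}\label{many}
The graphs $\G(S,\F)$, for fixed $\F$ and varying $S$, are $2^{\aleph_0}$ countably infinite MB-homogeneous graphs, all equivalent to $R$ up to bimorphisms. Their ages are distinct, so no two of them are isomorphic or bi-equivalent.
\end{theorem}

\begin{proof}
There are $2^{\aleph_0}$ choices of $S$, and the age of $\G(S,\F)$ determines $S$ by Proposition \ref{basic}(2). The other assertions follow from Proposition \ref{basic}(1) and Corollary \ref{both}.
\end{proof}

\section{Prescribing the automorphism group}\label{s3}

For a permutation $\pi$ of $X$ and a subset $F\subseteq X$, write $F\pi=\{x\pi : x\in F\}$. Say that $\pi$ \emph{preserves} $\F$ if the map $F\mapsto F\pi$ permutes $\F$.

\begin{lemma}\label{restrict}
Restriction to $X$ is an isomorphism from $\Aut(\G(S,\F))$ onto the group of automorphisms of $G_S$ that preserve $\F$.
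\end{lemma}

\begin{proof}
The non-neighbours of a vertex $x\in X$ contain a triangle: take three members of $\F$ that omit $x$. The non-neighbours of a vertex $F\in\F$ do not, because they lie in the triangle-free graph $G_S$. Hence an automorphism $\alpha$ of $\G(S,\F)$ fixes $X$ and $\F$ setwise, and restricts to an automorphism $\pi$ of $G_S$. Since $x\in F$ if and only if $x\pi\in F\alpha$, we have $F\alpha=F\pi$ for all $F\in\F$. So $\pi$ preserves $\F$ and determines $\alpha$. Conversely, an automorphism $\pi$ of $G_S$ that preserves $\F$ extends to an automorphism of $\G(S,\F)$ by $F\mapsto F\pi$.
\end{proof}

It remains to choose the small members of $\F$. Taking $H$ to be finite in the next result gives the second theorem of \cite{CEG}.

\begin{theorem}\label{groups}
For every countable group $H$ there are $2^{\aleph_0}$ countably infinite MB-homogeneous graphs with distinct ages, each equivalent to $R$ up to bimorphisms and each with automorphism group isomorphic to $H$.
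\end{theorem}

\begin{proof}
List the elements of $H$ as $h_0,h_1,h_2,\ldots$, allowing repetitions, with $h_0$ the identity $e$. Let $X$ consist of $\N$ and two new points $a_g,b_g$ for each $g\in H$. Let the members of $\F$ with fewer than four elements be
\[
\{a_g\},\qquad \{i,\,i+1\},\qquad \{i,\,a_g,\,b_{h_ig}\}\qquad\quad(g\in H,\ i\in\N).
\]
By Theorem \ref{many}, it suffices to show that $\Aut(\G(S,\F))\cong H$ for every $S$.

For $t\in H$, let $\rho_t$ be the permutation of $X$ that fixes $\N$ pointwise and sends $a_g\mapsto a_{gt}$ and $b_g\mapsto b_{gt}$. The $\rho_t$ form a group isomorphic to $H$. Each preserves $\F$, and each is an automorphism of $G_S$ because it moves only isolated vertices. By Lemma \ref{restrict}, we need only show that a permutation $\pi$ of $X$ preserving $\F$ is one of the $\rho_t$.

The pairs in $\F$ form a ray $0,1,2,\ldots$, so $\pi$ fixes its endpoint $0$ and then, by induction, every $i\in\N$. The singletons show that $a_e\pi=a_t$ for some $t\in H$. Now a triple in $\F$ is determined by its element of $\N$ together with either of its other two elements. Therefore $\pi$ sends $\{i,a_e,b_{h_i}\}$ to $\{i,a_t,b_{h_it}\}$, which gives $b_g\pi=b_{gt}$ for all $g\in H$. In turn, $\pi$ sends $\{0,a_g,b_g\}$ to $\{0,a_{gt},b_{gt}\}$, which gives $a_g\pi=a_{gt}$. So $\pi=\rho_t$.
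\end{proof}

\begin{remark}
The theorem also holds for $H=\Aut(\Delta)$, where $\Delta$ is any countable graph. Let $X$ be the disjoint union of $\N$ and the vertex set of $\Delta$, and let the members of $\F$ with fewer than four elements be the pairs $\{i,i+1\}$ and the edges of $\Delta$. An automorphism of $G_S$ fixes $\N$ setwise, as this is the set of non-isolated vertices. So the automorphisms of $G_S$ that preserve $\F$ are exactly the automorphisms of $\Delta$, extended by the identity on $\N$, and Lemma \ref{restrict} applies. Thus countable MB-homogeneous graphs realise all automorphism groups of countable graphs. Since algebraic closure for graphs is property $\tr$, this strengthens \cite[Theorem 3.4]{DGMMQ}.
\end{remark}

Two tuples lie in the same \emph{strong orbit} of a monoid of permutations if each is mapped to the other by an element of the monoid. The monoid is \emph{oligomorphic} \cite{MP} if it has finitely many strong orbits on $n$-tuples for every $n$. The following consequence was drawn for finite groups in \cite{CEG}, by the same reasoning.

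\begin{corollary}
Every countable group is isomorphic to the group of units of an oligomorphic permutation monoid on a countably infinite set.
\end{corollary}

\begin{proof}
Take $\Bi(\G)$ for a graph $\G$ from Theorem \ref{groups}; its group of units is $\Aut(\G)$. If two $n$-tuples have the same pattern of equalities and adjacencies, then the coordinatewise maps between them are monomorphisms, and both extend to elements of $\Bi(\G)$. For each $n$ there are finitely many such patterns.
\end{proof}

Our argument distinguishes the graphs in Theorem \ref{groups}, but it does not distinguish their monoids.

\begin{question}
For a fixed countable group $H$, do the graphs constructed in Theorem \ref{groups} have $2^{\aleph_0}$ pairwise non-isomorphic bimorphism monoids?
\end{question}

\end{document}
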